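\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\f}{\mathfrak}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\wnabla}{\widetilde{\nabla}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}}

\title{Homogeneous complex pp-waves and degenerate pseudo-K\"ahler structures of linear type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the locally homogeneous complex pp-waves of Lorentz-K\"ahler signature, in every dimension, by an explicit list of K\"ahler potentials without repetitions. The metrics arising from degenerate homogeneous structures of linear type turn out to be the simplest singular members of this list. For these structures we obtain, in any signature, a normal form depending on one real constant, an intrinsic characterization, and the non-existence of compact examples.
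\end{abstract}

\section{Introduction}

Homogeneous plane waves can be reached from two different directions in Lorentzian geometry. One may start with a pp-wave and impose homogeneity. Globke and Leistner \cite{GL} proved that an indecomposable locally homogeneous pp-wave is a plane wave when its curvature operator has rank greater than one, and homogeneous plane waves were classified by Blau and O'Loughlin \cite{BO}. One may also start with the Ambrose-Singer equations \cite{AS}. Degenerate homogeneous structures of linear type lead to singular scale-invariant plane waves \cite{Mon}, and a larger class of structures leads to further singular homogeneous plane waves \cite{Mes}.

In pseudo-K\"ahler geometry the second direction was followed by Castrill\'on L\'opez and Luj\'an \cite{CL1}, building on \cite{BGO}. They showed that a strongly degenerate structure of linear type forces a wave-like local form of the metric, involving a solution of a Poisson equation and some holomorphic functions, and they proposed these spaces as complex analogues of singular homogeneous plane waves. In \cite{CL2} they treated all degenerate structures of linear type. The form obtained there contains only the solution of a Poisson equation, and it shows that the metric is the product of a complex surface and a flat space. The non-degenerate case is settled in \cite{LS}. Later, Galaev \cite{Gal} characterized complex pp-waves among Lorentz-K\"ahler manifolds by their curvature, holonomy and potential. The symmetric ones are contained in the classification of Kath and Olbrich \cite{KO}, and in real dimension four there are also Lie-theoretic classifications such as \cite{Ov}.

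The aim of this paper is to remove the hypothesis of linear type altogether. Our main result (Theorem \ref{main}) determines, up to local holomorphic isometry, all locally homogeneous complex pp-waves of Lorentz-K\"ahler signature. No assumption is made on the dimension, on the rank of the curvature, or on the existence of a homogeneous structure. Up to flat factors there are five types. The metric of \cite{CL1} is the first member of a series which contains, in each complex dimension $n+2\geq3$, exactly two families without flat factor. Each family has $n+1$ real parameters, and its singular behaviour is governed by the sequence of exponents $1,-2,2,-3,3,\ldots$ The other four types live in complex dimensions two and three. One of them is an exponential wave, a complex counterpart of the three-dimensional exception in \cite{GL}. As in that paper, our starting point is to study the Killing fields which are tangent to a wave front at one point.

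We then return to structures of linear type, in arbitrary signature. The free functions of \cite{CL1,CL2} are reduced to a single real constant, and the resulting classification is exact (Theorem \ref{linear}). In the non-flat case these structures exist precisely on the locally homogeneous manifolds with recurrent, non-parallel curvature. They never exist on a compact manifold.

The paper is organized as follows. Section 2 fixes the definitions and quotes the result of \cite{CL2} that we need. In Section 3 we derive the Killing equations of a complex pp-wave, prove the classification and discuss geodesic completeness. Section 4 deals with structures of linear type.

\section{Preliminaries}

All manifolds are connected. Let $(M,g,J)$ be a pseudo-K\"ahler manifold of dimension $2n+4$, $n\geq0$, with Levi-Civita connection $\nabla$ and curvature $R$. We regard $TM$ as a complex bundle, identified with $T^{1,0}M$, with Hermitian form
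$$h(X,Y)=g(X,Y)+ig(X,JY).$$
Orthogonal complements refer to $h$. The manifold is \textit{Lorentz-K\"ahler} if $h$ has signature $(n+1,1)$. By a Killing field we always mean a holomorphic one.

\begin{definition}
$(M,g,J)$ is locally homogeneous if, at every point, the values of the germs of Killing fields span the tangent space over $\R$.
\end{definition}

The germs at a point form a finite-dimensional Lie algebra. We may therefore work on a small neighborhood where all of them are defined and span every tangent space. The germs of the metric at any two points are then holomorphically isometric.

\begin{definition}
$(M,g,J)$ is a complex pp-wave if around every point there is a parallel null vector field $Z\neq0$ such that $R_{XY}=0$ for all $X,Y\in Z^\perp$.
\end{definition}

At a point where $R\neq0$, the nullity of $R$ is contained in $Z^\perp$, since a vector of the nullity outside $Z^\perp$ would force $R=0$. In Lorentz-K\"ahler signature $\C Z$ is thus the only null complex line in the nullity, and it is preserved by all local holomorphic isometries.

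A \textit{homogeneous pseudo-K\"ahler structure} is a $(1,2)$-tensor field $S$ such that $g$, $J$, $R$ and $S$ are parallel for $\wnabla=\nabla-S$. It is \textit{of linear type} if
\begin{equation}\label{S}
S_XY=h(Y,X)\xi-h(Y,\xi)X-2g(JX,\zeta)JY
\end{equation}
for some vector fields $\xi,\zeta$. A tensor \eqref{S} is a homogeneous structure if and only if $\wnabla\xi=\wnabla\zeta=0$ and $\wnabla R=0$ (see \cite{BGO}). Following \cite{CL2}, we call it \textit{degenerate} if $\xi\neq0$ is null, and \textit{strongly degenerate} if in addition $\zeta=0$. We put $\theta=g(\cdot,\xi)$ and $\alpha=h(\cdot,\xi)=\theta-i\,\theta\circ J$. The next result is used only in Section 4.

\begin{theorem}[{\cite[\S3]{CL2}}]\label{CL}
For a degenerate homogeneous pseudo-K\"ahler structure of linear type, either $\zeta=0$ or $\zeta=\xi/2$, and for some function $k$
\begin{equation}\label{rankone}
R=k\,(\theta\wedge(\theta\circ J))\otimes(\theta\wedge(\theta\circ J)).
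\end{equation}
\end{theorem}

\section{Locally homogeneous complex pp-waves}

\subsection{Adapted coordinates and Killing fields}

In this subsection the signature is arbitrary and all statements are local. For $x,y\in\C^n$ we write $x\cdot y=\sum x_jy_j$, $x^\flat=(\epsilon_j\bar x_j)$ and $\langle x,y\rangle=x\cdot y^\flat$, where $\epsilon_j=\pm1$. In the Lorentz-K\"ahler case all $\epsilon_j=1$. The subscripts $w,\bar w,x$ denote complex partial derivatives. The first lemma is known in Lorentz-K\"ahler signature \cite{Gal}.

\begin{lemma}\label{coord}
A complex pp-wave has holomorphic coordinates $(w,x,z)\in\C\times\C^n\times\C$ in which $Z=\partial_z$ and $h$ is the complex Hessian of
\begin{equation}\label{Phi}
\Phi=w\bar z+z\bar w+\langle x,x\rangle+\Psi(w,x),
\end{equation}
where $\Psi$ is a smooth real function, pluriharmonic in $x$. Conversely, every such potential defines a complex pp-wave.
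\end{lemma}

\begin{proof}
The parallel $(1,0)$-form $h(\cdot,Z)$ is $dw$ for a holomorphic function $w$. By the pair symmetry of $R$, the bundle $Z^\perp/\C Z$ is flat. Represent a parallel orthonormal frame of its dual by holomorphic forms $\sigma_j$ annihilating $Z$. Then $\nabla\sigma_j$ is of the form $\tau_j\otimes dw$, so $d\sigma_j\wedge dw=0$. Hence $\sigma_j\equiv dx_j$ modulo $dw$ for holomorphic functions $x_j$. Complete $(w,x)$ with a coordinate $z$ such that $Z=\partial_z$, and define $\Psi$ by \eqref{Phi} from any potential. Then $\Psi$ is pluriharmonic in $x$ and $\partial_z\Psi$ is holomorphic. Subtracting a pluriharmonic function makes $\Psi$ independent of $z$. The converse follows from the curvature computed below.
\end{proof}

We call these coordinates \textit{adapted}, and the hypersurfaces $w=\mathrm{const}$ \textit{wave fronts}. Define
\begin{gather*}
P=\partial_x\partial_{\bar w}^2\Psi,\qquad F=\partial_w^2\partial_{\bar w}^2\Psi,\\
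T=P_x,\qquad K=P_w,\qquad C=F-\langle P,P\rangle .
\end{gather*}
The vectors $P,K$ and the symmetric matrix $T$ are holomorphic in $x$, and $F_x=P_{ww}$. If $T=0$, then $P$ depends only on $w$ and $F=F_0(w)+2\re(x\cdot K_w)$.

The form $dw$ is null and orthogonal to the $dx_j$. The usual expression of the curvature in terms of the potential therefore shows that, up to symmetries and a fixed non-zero factor, its only components are
\begin{equation}\label{curv}
R_{w\bar ww\bar w}=C,\qquad R_{x_j\bar ww\bar w}=K_j,\qquad R_{x_j\bar wx_l\bar w}=T_{jl}.
\end{equation}

\begin{lemma}\label{changes}
Two adapted systems with the same line $\C Z$ differ by a composition of the following substitutions, where $\eta$ and $f$ are holomorphic.
\begin{enumerate}
\item[(a)] $z\mapsto z+\eta(w,x)$. This preserves $P$ and $F$. Any two metrics \eqref{Phi} with the same $P$ and $F$ are related in this way.
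\item[(b)] $(w,x,z)\mapsto(aw+b,Ux,\bar a^{-1}z)$, with $U$ preserving $\langle\,,\rangle$. This replaces $P,K,F$ by $\bar a^2U^TP$, $a\bar a^2U^TK$, $|a|^4F$, evaluated at $(aw+b,Ux)$.
\item[(c)] A shift $x\mapsto x+f(w)$. This replaces $P$ by $P(w,x+f)+(f_{ww})^\flat$. If $T=0$, it preserves $K$ and adds $2\re(f\cdot P)_{ww}+\langle f_{ww},f_{ww}\rangle$ to $F_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The field $Z$ is determined up to a constant factor, so $w$ is determined up to an affine map. The new coordinates $x$ do not depend on $z$. Their Jacobian with respect to the old $x$ is holomorphic and preserves $\langle\,,\rangle$, so it is constant. This gives the first assertion, and (b) and (c) follow by substitution in \eqref{Phi}.

For (a), the substitution adds $2\re(\bar w\eta)$ to $\Psi$. It suffices to check that a real function $E(w,x)$, pluriharmonic in $x$, satisfies
\begin{equation}\label{gauge}
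E=2\re(\bar w\eta+\eta_0)\quad\Longleftrightarrow\quad \partial_x\partial_{\bar w}^2E=0=\partial_w^2\partial_{\bar w}^2E,
\end{equation}
where the left-hand side means that such holomorphic $\eta,\eta_0$ exist. One implication is clear. For the other, write $E=E_0(w)+2\re E_1$, with $E_1$ holomorphic in $x$ and zero at a fixed value of $x$. The first condition gives $\partial_{\bar w}^2E_1=0$, so $2\re E_1$ has the required form. The second says that $E_0$ is biharmonic, so it has this form by Goursat's formula.
\end{proof}

\begin{lemma}\label{killing}
The Killing fields preserving $\C Z$ have the form
$$V=(aw+b)\partial_w+(Ax+f(w))\cdot\partial_x+(-\bar az+\eta(w,x))\partial_z,$$
with $a,b\in\C$, $A$ constant and skew-Hermitian for $\langle\,,\rangle$, and $f,\eta$ holomorphic. Put
$$D=(aw+b)\partial_w+(\bar a\bar w+\bar b)\partial_{\bar w},\qquad
\X=D+(Ax+f)\cdot\partial_x+\overline{(Ax+f)}\cdot\partial_{\bar x}.$$
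Given $(a,b,A,f)$, there is an $\eta$ for which $V$ is Killing if and only if
\begin{align}
(\X+2\bar a+A^T)P+(f_{ww})^\flat&=0,\label{K1}\\
(\X+4\re a)F+2\re(2f_w\cdot K+f_{ww}\cdot P)&=0.\label{K2}
\end{align}
\end{lemma}

\begin{proof}
The form of $V$ is obtained by applying Lemma \ref{changes} to its flow. Such a field is Killing exactly when
$$(V+\bar V)\Phi=2\re(\bar bz+\bar w\eta)+2\re\langle x,f\rangle+\X\Psi$$
is pluriharmonic. Apply \eqref{gauge} to $E=2\re\langle x,f\rangle+\X\Psi$. The two conditions are \eqref{K1} and \eqref{K2}.
\end{proof}

The fields $\partial_z$ and $i\partial_z$ are always Killing. So the Killing fields of Lemma \ref{killing} span the tangent spaces if and only if the values $(aw+b,Ax+f(w))$ of the solutions of \eqref{K1} and \eqref{K2} fill $\C^{n+1}$. In that case the fields $D$ form a real Lie algebra $\f a$ of affine vector fields on the $w$-plane, transitive at the base point.

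\begin{lemma}\label{aff}
After an affine change of $w$, one of the following holds.
\begin{enumerate}
\item[(i)] $\f a$ contains all translations.
\item[(ii)] $\f a$ is given by $a\in\R$, $b\in i\R$, and $\re w>0$ at the base point.
\item[(iii)] $\f a$ is given by $a\in\C$, $b=0$, and $w\neq0$ at the base point.
\end{enumerate}
If moreover $T=K=0$, then $P$ can be taken to be zero, and $F$ is a real constant multiple of $1$, $(\re w)^{-4}$ or $|w|^{-4}$, respectively.
\end{lemma}

\begin{proof}
Suppose that the translations in $\f a$ form a real line. Then every $a$ is real, because it preserves that line, and a rotation and a translation give (ii). If $\f a$ contains no translations, it is abelian and $D\mapsto a$ is bijective, so all its elements vanish at a common point. This is (iii). If $T=K=0$, then $P$ is an antiholomorphic function of $w$, which a shift removes. Equation \eqref{K2} becomes $(D+4\re a)F=0$, and this determines $F$ up to a constant.
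\end{proof}

\subsection{The local form of the metric}

Call a finite set $\Sigma\subset\mathbb Z$ \textit{admissible} if $\Sigma\setminus\{-1\}$ is an initial segment, possibly empty, of the sequence
$$1,\ -2,\ 2,\ -3,\ 3,\ -4,\ 4,\ \ldots$$
There are two admissible sets of each cardinality $n\geq1$. We put
$$\psi_p(w)=(w/\bar w)^p\quad(p\neq-1),\qquad \psi_{-1}(w)=(\bar w/w)\log|w|^2 .$$

\begin{theorem}\label{main}
Let $(M,g,J)$ be a non-flat locally homogeneous complex pp-wave of Lorentz-K\"ahler signature. Then $M$ is locally holomorphically isometric to the product of a Euclidean space $\C^r$, $r\geq0$, and a metric with potential
$$w\bar z+z\bar w+|x|^2+\Psi,\qquad x\in\C^n,$$
where $\Psi$ is one of the following.
\begin{enumerate}
\item[(I)] $n=0$ and $\Psi=\pm|w|^4$.
\item[(II)] $n=0$ and $\Psi=-\kappa\log(w+\bar w)$ on $\re w>0$, with $\kappa\in\R\setminus\{0\}$.
\item[(III)] $n\geq0$ and, on $w\neq0$,
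$$\Psi=\frac{\kappa}{2}\left(\log|w|^2\right)^2+2\re\sum_{p\in\Sigma}\mu_p\,x_p\,\psi_p(w).$$
Here $\Sigma$ is an admissible set of cardinality $n$, which labels the coordinates $x$, all $\mu_p>0$, and $\kappa\in\R$, with $\kappa\neq0$ if $n=0$.
\item[(IV)] $n=1$ and $\Psi=\re(xw\bar w^2)+\frac1{12}|w|^6+\gamma|w|^4\re w$, with $\gamma\geq0$.
\item[(V)] $n=1$ and $\Psi=2\re(\bar w^2e^{\lambda x})$, with $\lambda>0$.
\end{enumerate}
Conversely, all these metrics are locally homogeneous. The integer $r$, the type, and the parameters (including $\Sigma$ and the sign in (I)) are uniquely determined by $M$.
\end{theorem}

\begin{proof}
Take adapted coordinates. Until the flat factor is removed, $n+2$ denotes the complex dimension of $M$. Differentiating \eqref{K1} with respect to $x$ and to $w$, and combining \eqref{K1} with \eqref{K2}, we obtain
\begin{align}
(\X+2\bar a)T+A^TT+TA&=0,\label{eT}\\
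(\X+a+2\bar a+A^T)K+Tf_w&=0,\label{eK}\\
(\X+4\re a)C+4\re(f_w\cdot K)&=0.\label{eC}
\end{align}
For a value $w_0$, let $\f l$ be the algebra of Killing fields with $aw_0+b=0$. It acts on the space of the variable $x$ by the Euclidean Killing fields $Ax+f(w_0)$. By local homogeneity this action is transitive on an open set.

\step{Step 1. The dependence of $T$ on $x$.}
By \eqref{eT}, $T$ vanishes everywhere or nowhere. Suppose the latter and put $\rho=\log\operatorname{tr}(T\bar T)$, so that
\begin{equation}\label{rho}
\X\rho=-4\re a .
\end{equation}
Fix $w=w_0$, and take Euclidean gradients and Laplacians in $x$. The fields of $\f l$ change $\rho$ by constants, so they annihilate $|\operatorname{grad}\rho|^2$ and $\Delta\rho$. These two functions are therefore constant, and Bochner's formula gives $\operatorname{Hess}\rho=0$. Thus
$$\rho=2\re(\ell(w)\cdot x)+\rho_0(w)$$
for a smooth $\C^n$-valued function $\ell$. The matrix $e^{-\ell\cdot x}T$ is holomorphic in $x$ and its norm does not depend on $x$, so it does not depend on $x$ either. Differentiating \eqref{rho} in $x$ gives
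\begin{equation}\label{ell}
(D+A^T)\ell=0,
\end{equation}
so $\ell$ vanishes everywhere or nowhere. In the second case the total symmetry of $T_x=\ell\otimes T$ forces $T=t(w)e^{\ell\cdot x}\ell\ell^T$, with $t$ nowhere zero.

\step{Step 2. The case $T\neq0$, $\ell=0$ is impossible.}
Fix $w=w_0$. By \eqref{rho}, $\re a=0$ on $\f l$. Consider
$$\mathcal R(x,y)=C+4\re(y\cdot K)+2\re(y\cdot Ty),$$
which by \eqref{curv} is the curvature evaluated on $\partial_w+y\cdot\partial_x$. By \eqref{eT}--\eqref{eC}, each element of $\f l$ gives a Euclidean Killing field
$$\bigl(Ax+f(w_0),\ (A-a)y+f_w(w_0)\bigr)$$
of $\C^n\times\C^n$ which annihilates $\mathcal R$. Since $T$ is independent of $x$, the function $\mathcal R$ is a real polynomial of degree two. Its quadratic part is
$$Q=-|Tx|^2+\re\left(x\cdot T_{ww}x+4y\cdot T_wx+2y\cdot Ty\right).$$
The minimum points of $|\operatorname{grad}\mathcal R|^2$ form an affine subspace parallel to the real vector space $N=\{\operatorname{grad}Q=0\}$. This subspace is invariant under the above fields, so its projection to the first factor is invariant under $\f l$. The distance to that projection is then constant on an open set, which is possible only if the projection is all of $\C^n$.

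Hence for every $x$ there is a $y$ with $(x,y)\in N$, that is,
$$T_wx+Ty=0,\qquad T\bar T\bar x=T_{ww}x+2T_wy .$$
The first equation shows that $\operatorname{im}T_w\subset\operatorname{im}T$. Both matrices are symmetric, so $\ker T\subset\ker T_w$. If $(x,y)$ and $(ix,y')$ belong to $N$, then $y'-iy\in\ker T$, and so $T_wy'=iT_wy$. The second equation now gives $-iT\bar T\bar x=iT\bar T\bar x$ for all $x$. Thus $TT^*=T\bar T=0$, a contradiction.

\step{Step 3. The case $\ell\neq0$ gives (V).}
Using \eqref{ell}, equation \eqref{eT} becomes
\begin{equation}\label{et}
D\log t+\ell\cdot f+2\bar a=0.
\end{equation}
For an element of $\f l$, equations \eqref{ell} and \eqref{et} give $\ell\cdot(Ax+f)=-2\bar a$ at $w_0$. By transitivity, $\f l$ contains a field with $a=1$, and this is true for every $w_0$. As $A^T$ has imaginary eigenvalues, we have the following principle.
\begin{quote}
Let $m,m'\geq0$ with $m+m'>0$. If a vector function $G(w)$ satisfies $(D+ma+m'\bar a+A^T)G=0$ for all Killing fields, then $G=0$. The same holds for a scalar function, with $A^T$ omitted.
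\end{quote}
Applied to the derivatives of \eqref{ell}, it gives $\ell_w=\ell_{\bar w}=0$. Applied to the $\bar w$-derivative of \eqref{et}, it then shows that $t$ is holomorphic. After a unitary change and a shift we may assume that $\ell=\lambda e_1$ with $\lambda>0$, and that $t=2$. Then
$$P=2\lambda e^{\lambda x_1}e_1+L(w)$$
for some vector function $L$. Every Killing field has $A^Te_1=Ae_1=0$ and $f_1=-2\bar a/\lambda$. Equation \eqref{K1} reads $(D+2\bar a+A^T)L+\overline{f_{ww}}=0$. Its first component gives $L_1=0$ and its $w$-derivative gives $L_w=0$, again by the principle. So $L$ is removed by a shift of $x_2,\ldots,x_n$. Now $F_x=P_{ww}=0$, and \eqref{K2} reduces to $(D+4\re a)F=0$. Hence $F=0$. By Lemma \ref{changes}(a), the metric is the product of (V) and $\C^{n-1}$.

Conversely, for (V) the data $A=0$, $f=-2\bar a/\lambda$ solve \eqref{K1} and \eqref{K2} for all $a,b$. So (V) is locally homogeneous.

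\step{Step 4. The case $T=0$: reduction.}
The Killing equations are now equivalent to
\begin{align}
(D+2\bar a+A^T)P+\overline{f_{ww}}&=0,\label{E1}\\
(D+4\re a)F_0+2\re(f\cdot P)_{ww}&=0,\label{E2}
\end{align}
because the part of \eqref{K2} linear in $x$ follows by differentiating \eqref{E1} twice. Equation \eqref{eK} becomes
\begin{equation}\label{E3}
(D+a+2\bar a+A^T)K=0.
\end{equation}
So the complex span of the values of $K$ is invariant under every $A^T$. After a unitary change it is a coordinate subspace, and every $A$ is block diagonal. The remaining components of $P$ are antiholomorphic, and a shift removes them. By Lemma \ref{changes}(a), the corresponding coordinates split off a Euclidean factor. The first block of each solution of \eqref{E1} and \eqref{E2} is a solution for the other factor, which is therefore locally homogeneous.

We discard the Euclidean factor, so that the components of $K$ are linearly independent functions. If $n=0$, Lemma \ref{aff} gives (I), (II) and (III), for which $F$ is $\pm4$, $6\kappa(w+\bar w)^{-4}$ and $\kappa|w|^{-4}$, respectively. These three are locally homogeneous by \eqref{E2}.

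Let $n\geq1$. By \eqref{E3}, $A$ is determined by $D$, and $D\mapsto-A$ is a unitary representation of the solvable algebra $\f a$. We may thus assume that all the matrices $A$ are diagonal, and $A=0$ on $[\f a,\f a]$. For an affine map $f=cw+d$, with $c,d\in\C^n$, put
$$B(f)=2\re(f\cdot P)_{ww}=2\re(f\cdot K_w+2c\cdot K).$$
If $\dim\f a=2$, every element of $\f l$ has $D=0$, hence $A=0$. By \eqref{E1} and \eqref{E2}, transitivity then requires that
\begin{equation}\label{trans}
\{f(w_0):\ f\text{ affine},\ B(f)=0\}=\C^n .
\end{equation}
We examine the three cases of Lemma \ref{aff}. Below, the $k_j$ are non-zero constants.

\step{Step 5. Case (i) gives (IV).}
We first show that $K$ is constant. If $\dim\f a>2$, the translations lie in $[\f a,\f a]$, and this follows from \eqref{E3}. Otherwise \eqref{E3} gives $K_j=k_jE_{\nu_j}$, where $E_\nu=\exp(i\nu w+i\bar\nu\bar w)$ and the $\nu_j\in\C$ are distinct. The equation $B(f)=0$ reads
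$$\re\sum_jk_j\bigl(i\nu_j(c_jw+d_j)+2c_j\bigr)E_{\nu_j}=0 .$$
The functions $E_\nu$, $wE_\nu$, $\bar wE_\nu$ are linearly independent, so $\nu_jc_j=0$ for all $j$. Suppose that $\nu_j\neq0$. The coefficient of $E_{\nu_j}$ gives $ik_j\nu_jd_j+\overline{ik_l\nu_ld_l}=0$, where $\nu_l=-\nu_j$ and the second term is omitted if there is no such $l$. Since $c_j=c_l=0$, this contradicts \eqref{trans}. So $K$ is constant, and $n=1$ by linear independence.

A scaling of $w$ and a shift give $K=1$ and $P=w$. For $a=0$ we have $A=0$, and \eqref{E1} gives $f=-\frac12\bar bw^2+cw+d$. Then \eqref{E2} becomes
\begin{equation}\label{four}
D\left(F_0-3|w|^2\right)=-4\re c .
\end{equation}
For every $b$ this must hold with some $c$, so $F_0-3|w|^2$ is a real affine function. A shift by a multiple of $w$ removes its constant term. The rotations $(w,x)\mapsto(e^{i\vartheta}w,e^{i\vartheta}x)$ preserve $P$, and one of them gives $F_0=3|w|^2+12\gamma\re w$ with $\gamma\geq0$. These are the functions $P$ and $F_0$ of (IV). Conversely, for (IV) equation \eqref{four} can be solved for $c$ whatever $b$ and $d$ are, so (IV) is locally homogeneous.

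\step{Step 6. Case (ii) is impossible for $n\geq1$.}
Write $w=u+iv$. The translations in $v$ lie in $[\f a,\f a]$, so \eqref{E3} gives $K_j=k_ju^{-3+is_j}$ with distinct real $s_j$. The equation $B(f)=0$ reads
$$\re\sum_jk_ju^{is_j}\bigl((1+is_j)c_ju+i(-3+is_j)c_jv+(-3+is_j)d_j\bigr)=0 .$$
Put $m_s=k_jc_j$ if $s=s_j$, and $m_s=0$ otherwise. The coefficient of $u^{1+is}$ gives $m_s+\bar m_{-s}=0$, and that of $vu^{is}$ gives $m_s-\bar m_{-s}=0$. Hence $c=0$ and $\re(d\cdot K_w(w_0))=0$. As $K_w(w_0)\neq0$, this contradicts \eqref{trans}.

\step{Step 7. Case (iii) gives (III).}
Take $w_0=1$, and for $p\in\C$ let $\chi_p=w^p\bar w^{-\bar p}$. These are all the unitary characters in the variable $\log w$. They satisfy $\bar\chi_p=\chi_{-p}$ and $w\chi_p=|w|\chi_{p+1/2}$. By \eqref{E3}, the components of $K$ can be labelled by a set $\Sigma\subset\C$ of cardinality $n$ so that
$$K_p=k_pw^{-1}\bar w^{-2}\chi_p .$$
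Therefore
\begin{equation}\label{B}
|w|^4B(f)=2\re\sum_{p\in\Sigma}\bigl(u_p|w|\chi_{p+1/2}+v_p\chi_p\bigr),
\end{equation}
where $u_p=(p+1)k_pc_p$ and $v_p=(p-1)k_pd_p$. Put $u_p=v_p=0$ for $p\notin\Sigma$. By independence of characters, $B(f)=0$ is equivalent to
\begin{equation}\label{system}
u_p+\bar u_{-1-p}=0,\qquad v_p+\bar v_{-p}=0\qquad\text{for all }p\in\C .
\end{equation}

Form a graph with vertex set $\Sigma$ as follows. Join distinct vertices $p$ and $-1-p$ if neither is $-1$, and join distinct vertices $p$ and $-p$ if neither is $1$. Edges of the two kinds alternate along a path, and the composition of the two reflections is a non-trivial translation. So there are no cycles, and each component is a path. The system \eqref{system} splits according to the components.

Each edge couples two unknowns and contributes one complex parameter to the solution space. An unknown not attached to an edge must vanish, with four exceptions: $c_{-1}$ and $d_1$ are arbitrary complex numbers, while $c_{-1/2}$ and $d_0$ each contribute one real parameter. The vertices $-1/2$ and $0$ never lie in the same component. A component with $m$ vertices containing neither $1$ nor $-1$ therefore has a solution space of real dimension at most $2(m-1)+1<2m$. This is excluded by \eqref{trans}. The vertex $-1$ is isolated, and the component of $1$ is an initial segment of $1,-2,2,-3,\ldots$ We conclude that $\Sigma$ is admissible.

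Conversely, \eqref{trans} holds for every admissible $\Sigma$. Indeed, $f_p(1)=c_p+d_p$. The parameters $c_{-1}$ and $d_1$ allow us to prescribe $f_{-1}(1)$ and $f_1(1)$. The parameter of an edge affects only its two ends, and allows us to prescribe the value at the end farther from $1$. The resulting linear system is triangular.

The elements of $\Sigma$ are non-zero integers, so after a shift
$$P_p=wK_p/p=(k_p/p)\,w^p\bar w^{-p-2}.$$
For $D\in\f a$, equation \eqref{E3} gives $A_{pp}=p(\bar a-a)$. Hence $(D+2\bar a+A^T)P=0$, and \eqref{E1} says that $f$ is affine. Let $\mathcal B$ be the real vector space of the functions \eqref{B}, and let $G=|w|^4F_0$. Equation \eqref{E2} says that $DG\in\mathcal B$ for every $D\in\f a$.

In polar coordinates $w=\varrho e^{i\vartheta}$, the space $\mathcal B$ is spanned by the real and imaginary parts of some of the functions $\varrho e^{i(2p+1)\vartheta}$ and $e^{2ip\vartheta}$, $p\in\Sigma$. None of these frequencies is zero, so $\partial_\vartheta$ is invertible on $\mathcal B$. Affine shifts preserve $P$ and add arbitrary elements of $\mathcal B$ to $G$. We can therefore arrange that $\partial_\vartheta G=0$. Then $\varrho\,\partial_\varrho G$ is an element of $\mathcal B$ independent of $\vartheta$, so it is zero. Thus $F_0=\kappa|w|^{-4}$ for a constant $\kappa$.

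The potential (III) has this $F_0$, and it has $P_p=wK_p/p$ with
$$k_p=p^2(p+1)\mu_p\quad(p\neq-1),\qquad k_{-1}=-\mu_{-1}.$$
A diagonal unitary change adjusts the arguments of the $k_p$, so Lemma \ref{changes}(a) identifies our metric with (III). Conversely, (III) is locally homogeneous. Every $D\in\f a$ gives a Killing field with $A_{pp}=p(\bar a-a)$ and $f=0$, and \eqref{trans} supplies the remaining directions.

\step{Step 8. Uniqueness.}
A local holomorphic isometry between two of the products in the statement preserves $\C Z$, so it is described by Lemma \ref{changes}. Only (V) has $T\neq0$, and there $\lambda=|\ell|$ is invariant.

Let $T=0$. Then $n$ is the dimension of the span of $K$, which is invariant. If $n=0$, the density $F|dw|^4$ is invariant up to affine changes of $w$. This distinguishes (I), (II) and (III), and determines the sign or $\kappa$. If $n\geq1$, the same is true of $|K||dw|^3$, which distinguishes (III) from (IV).

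Between two metrics of type (III) we must have $b=0$. By Lemma \ref{changes}(b) and independence of characters, they have the same $\Sigma$ and the same $|k_p|$, hence the same $\mu_p$. The substitution (b) then matches the two functions $P$ and preserves $G$. The shift must be affine, so the two constants $\kappa$ differ by an element of $\mathcal B$. They are therefore equal.

Between two metrics of type (IV) we must have $|a|=1$. A translation of $w$ by $b$ must be accompanied by a shift with $f_{ww}=-\bar b$. By Lemma \ref{changes}(c), the two together change $F_0-3|w|^2$ only by a constant. A rotation just rotates the linear part of this function. So $\gamma$ is invariant, and the proof is complete.
\end{proof}

\begin{remark}\rm
If the product of a Lorentz-K\"ahler manifold and a flat space of any signature is locally homogeneous, then so is the first factor. Indeed, the tangential part of a Killing field along a totally geodesic non-degenerate complex submanifold is Killing. The list in Theorem \ref{main} thus also covers the products of Lorentz-K\"ahler pp-waves with indefinite flat factors. These include all the metrics of \cite{CL1} and the pseudo-K\"ahler metrics of \cite{CL2}.
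\end{remark}

\subsection{Some global properties}

We consider the metrics (I)--(V) on the domains given in Theorem \ref{main}, with $x$ and $z$ arbitrary, and with $w$ arbitrary in (I), (IV) and (V).

\begin{proposition}
The parallel vector fields of these metrics are the constant complex multiples of $Z$, so none of them has a flat factor. The metrics (I) and (IV) are geodesically complete, and (II), (III) and (V) are not.
\end{proposition}

\begin{proof}
From \eqref{Phi}, the geodesic equations are
$$\ddot w=0,\qquad \ddot x=-\bar P\,\dot w^2,$$
together with an equation expressing $\ddot z$ in terms of $w,x,\dot w,\dot x$. In particular $dx$ is parallel modulo $dw$. A parallel field lies in the nullity of $R$, hence in $Z^\perp$, so its $x$-component $y$ is constant. By \eqref{curv}, $Ty=0$ and $y\cdot K=0$ everywhere, which gives $y=0$ in each case.

In (I) and (IV), $P$ depends only on $w$, and the geodesic equations are solved for all time by successive integrations. In (II) and (III), the affine function $w(t)$ can leave the domain in finite time. In (V) there is a geodesic with $w=it$ and $x=-\frac2\lambda\log(\lambda(1-t))$, which does not extend to $t=1$.
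\end{proof}

\section{Degenerate homogeneous structures of linear type}

In this section the signature is arbitrary. We write $g_0=2\re(dw\,d\bar z)+\langle dx,dx\rangle$ for the flat metric, and $Z=\partial_z$.

\begin{theorem}\label{linear}
Let $(M,g,J)$ carry a degenerate homogeneous structure of linear type. Then there is a constant $\kappa\in\R$ such that, in suitable holomorphic coordinates around each point, one of the following holds:
\begin{align*}
\text{(a)}\quad&g=g_0+\kappa\frac{|dw|^2}{|w|^2},&\xi&=-\frac{Z}{\bar w},&\zeta&=0;\\
\text{(b)}\quad&g=g_0+\kappa\frac{|dw|^2}{(w+\bar w)^2},&\xi&=-\frac{Z}{\re w},&\zeta&=\frac{\xi}{2},
\end{align*}
with $w\neq0$ in (a) and $\re w>0$ in (b). Both cases occur for every $\kappa$. Two such structures are locally isomorphic if and only if they have the same signature, the same case and the same $\kappa$.
\end{theorem}

\begin{proof}
By Theorem \ref{CL}, $\zeta$ is $0$ or $\xi/2$. By \eqref{S}, the equation $\wnabla\xi=0$ is then equivalent to
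\begin{equation}\label{alpha}
\nabla\alpha=\alpha\otimes\alpha\quad(\zeta=0),\qquad\nabla\alpha=\theta\otimes\alpha\quad(\zeta=\xi/2).
\end{equation}
So $\C\xi$ is a parallel line. It is flat by \eqref{rankone}, and hence it is locally spanned by a parallel null field $Z$. Again by \eqref{rankone}, $M$ is a complex pp-wave with $T=K=0$. After a shift, $P=0$ and $F=C$.

Write $\alpha=\phi\,dw$. In the first case \eqref{alpha} reads $d\phi=\phi^2dw$, so $\phi=-1/w$ after a translation. In the second case $d\log\phi=\theta$ is real, so we can rescale $Z$ to make $\phi$ real and negative. Then $d\phi=\phi^2d(\re w)$, and $\phi=-1/\re w$ after a translation. Since $R$, $\theta$ and $J$ are $\wnabla$-parallel, the function $k$ in \eqref{rankone} is constant. By \eqref{curv}, $F$ is a constant multiple of $|\phi|^4$. Lemma \ref{changes}(a) now gives the potential (III) with $\Sigma=\emptyset$ or the potential (II), with $\kappa=0$ allowed and $\langle x,x\rangle$ added. These are the metrics (a) and (b).

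Conversely, in (a) and (b) the form $dw$ is parallel, so \eqref{alpha} holds. Moreover \eqref{rankone} holds with $k$ constant, so $S$ is a homogeneous structure. In each case $k$ is a fixed non-zero multiple of $\kappa$, which is therefore an invariant. Finally, take the Killing fields with $A=0$, $f$ constant, and $D$ as in case (iii) or (ii) of Lemma \ref{aff}, respectively. They preserve $\alpha$ and are transitive, so the germ of the structure does not depend on the point.
\end{proof}

\begin{remark}\rm
The local form in \cite{CL1} has $\Psi_{w\bar w}=b$ and $\Psi_{w\bar x_j}=h_j(w)$, with $h_j$ holomorphic. By \eqref{curv} its curvature is $C=\frac14\Delta b-\sum\epsilon_j|\partial_wh_j|^2$. The equation $\Delta b=b_0/|w|^4$ of that paper should thus be read in coordinates where the $h_j$ vanish, as in \cite{CL2}. Then $\kappa=b_0/4$.
\end{remark}

\begin{corollary}
A non-flat pseudo-K\"ahler manifold of dimension at least four admits a degenerate homogeneous structure of linear type if and only if it is locally homogeneous and its curvature is recurrent but not parallel. The structure is then unique.
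\end{corollary}

\begin{proof}
The metrics (a) and (b) are locally homogeneous and satisfy $\nabla R=4\theta\otimes R$. For $\kappa\neq0$ this equation determines $\xi$, and then \eqref{alpha} determines $\zeta$. This proves necessity and uniqueness.

Conversely, suppose that $M$ is locally homogeneous and $\nabla R=4\theta\otimes R$ for a $1$-form $\theta\not\equiv0$. Then $R$ and $\theta$ vanish nowhere. Let $\xi=\theta^\sharp$. As in \cite[\S3]{CL1}, the second Bianchi identity and the K\"ahler symmetries give
$$\theta\wedge R_{XY}=(\theta\circ J)\wedge R_{XY}=0,$$
and hence \eqref{rankone}. The scalar curvature $s$ is constant and satisfies $ds=4s\theta$, so $s=0$. As $s$ is a non-zero multiple of $k\,g(\xi,\xi)^2$, the field $\xi$ is null.

The nullity $\xi^\perp$ of $R$ is parallel by recurrence. So $\C\xi$ is parallel, and it is flat by \eqref{rankone}. Thus $M$ is a complex pp-wave with $T=K=0$, and its Killing fields preserve $\C\xi$. Lemma \ref{aff} applies. A constant $F$ would give $\nabla R=0$, so the metric is locally (a) or (b). By uniqueness, the local structures patch together.
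\end{proof}

For the last result we use a theorem of Goldman and Hirsch \cite{GH}: if a compact affine manifold has a parallel volume form, then the Zariski closure of its affine holonomy group acts transitively on affine space.

\begin{corollary}
No compact pseudo-K\"ahler manifold, flat or not, admits a degenerate homogeneous structure of linear type.
\end{corollary}

\begin{proof}
By Theorem \ref{linear}, $g_0$ equals $g-\kappa|\alpha|^2$ in case (a) and $g-\frac\kappa4|\alpha|^2$ in case (b). It is therefore a globally defined flat pseudo-K\"ahler metric. The charts of that theorem are affine for $g_0$, and they define an affine structure with parallel volume. The transition maps preserve $\alpha$ and $\theta$. So they multiply $w$ by a constant in case (a), and they multiply $\re w$ by a constant in case (b). The affine holonomy group, and with it its Zariski closure, then preserves the proper affine subspace $\{w=0\}$ or $\{\re w=0\}$. Hence $M$ cannot be compact.
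\end{proof}

\begin{remark}\rm
The pp-wave condition in Theorem \ref{main} cannot be replaced by Ricci-flatness and the existence of a parallel null field. Consider the Lorentz-K\"ahler potential
$$w\bar z+z\bar w+|x_1+\bar wx_2|^2+|x_2|^2 .$$
Its Hessian has constant determinant, so the metric is Ricci-flat, and $\partial_z$ is parallel and null. The maps $(w,x_1)\mapsto(w+b,x_1-\bar bx_2)$ are isometries. So are the translations in $x$, combined with suitable substitutions $z\mapsto z+\eta$. Thus the metric is homogeneous. However, at $w=0$ the curvature of $\partial_z^\perp/\C\partial_z$ is a non-zero multiple of $\operatorname{diag}(-1,1)$, so it is not a complex pp-wave. We have not classified this larger class, nor the general homogeneous complex pp-waves for which $Z^\perp/\C Z$ is indefinite.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AS} W. Ambrose, I. M. Singer, On homogeneous Riemannian manifolds, \emph{Duke Math. J.} 25 (1958), 647--669.

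\bibitem{BGO} W. Batat, P. M. Gadea, J. A. Oubi\~na, Homogeneous pseudo-Riemannian structures of linear type, \emph{J. Geom. Phys.} 61 (2011), 745--764.

\bibitem{BO} M. Blau, M. O'Loughlin, Homogeneous plane waves, \emph{Nuclear Phys. B} 654 (2003), 135--176.

\bibitem{CL1} M. Castrill\'on L\'opez, I. Luj\'an, Strongly degenerate homogeneous pseudo-K\"ahler structures of linear type and complex plane waves, \emph{J. Geom. Phys.} 73 (2013); arXiv:1207.5637.

\bibitem{CL2} M. Castrill\'on L\'opez, I. Luj\'an, Homogeneous structures of linear type on $\epsilon$-K\"ahler and $\epsilon$-quaternion K\"ahler manifolds, \emph{Rev. Mat. Iberoam.} 33 (2017); arXiv:1310.4323.

\bibitem{Gal} A. S. Galaev, Holonomy classification of Lorentz-K\"ahler manifolds, \emph{J. Geom. Anal.} 29 (2019); arXiv:1606.07701.

\bibitem{GL} W. Globke, T. Leistner, Locally homogeneous pp-waves, \emph{J. Geom. Phys.} 108 (2016); arXiv:1410.3572.

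\bibitem{GH} W. M. Goldman, M. W. Hirsch, Affine manifolds and orbits of algebraic groups, \emph{Trans. Amer. Math. Soc.} 295 (1986), 175--198.

\bibitem{KO} I. Kath, M. Olbrich, On the structure of pseudo-Riemannian symmetric spaces, \emph{Transform. Groups} 14 (2009), 847--885.

\bibitem{LS} I. Luj\'an, A. Swann, Non-degenerate homogeneous $\epsilon$-K\"ahler and $\epsilon$-quaternion K\"ahler structures of linear type, \emph{Monatsh. Math.} 178 (2015); arXiv:1311.3072.

\bibitem{Mes} P. Meessen, Homogeneous Lorentzian spaces admitting a homogeneous structure of type $\mathcal T_1\oplus\mathcal T_3$, \emph{J. Geom. Phys.} 56 (2006), 754--761.

\bibitem{Mon} A. Montesinos Amilibia, Degenerate homogeneous structures of type $\mathcal S_1$ on pseudo-Riemannian manifolds, \emph{Rocky Mountain J. Math.} 31 (2001), 561--579.

\bibitem{Ov} G. P. Ovando, Invariant pseudo-K\"ahler metrics in dimension four, \emph{J. Lie Theory} 16 (2006); arXiv:math/0410232.

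\end{thebibliography}

\end{document}
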